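\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Disjoint essential tori]{The number of disjoint essential tori in surgeries on hyperbolic knots in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi asked whether the number of disjoint, non-parallel incompressible tori produced by surgery on a hyperbolic knot in the $3$-sphere has a universal bound.
We show that, for an irreducible integral surgery, this number is less than $60$ times the trunk of the knot, and less than $120m$ if the knot has an essential $m$-string tangle decomposition.
Neither bound depends on how often the tori meet the core of the surgery.
We also give, for every $s$, a universal bound for the number of disjoint, non-parallel essential $s$-punctured tori of non-meridional slope in the knot exterior, whether or not they remain incompressible after surgery.
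\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$ with exterior $M$, and let $K(r)$ be the result of Dehn surgery along a non-meridional slope $r$.
The slope is \textit{toroidal\/} if $K(r)$ contains an incompressible torus.
Non-integral toroidal surgeries are classified \cite{GL2}.
For the integral ones there are two basic counting problems.
The first is to count the toroidal slopes of a knot.
Teragaito \cite{Te1} showed that there are at most five, and Gordon and Wu \cite{GW} that there are at most four.

The second is to count the tori produced by one surgery.
Motegi asked whether the number of mutually disjoint, non-parallel incompressible tori in $K(r)$ has a bound independent of $K$ and $r$ (see \cite{ET}).
Such tori come from essential punctured tori in $M$.
Tsutsumi \cite{Ts} proved that $M$ contains at most seven disjoint, non-parallel once-punctured tori, and Valdez-S\'anchez \cite{V} obtained the sharp bound five.
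Aranda, Ram\'{\i}rez-Losada and Rodr\'{\i}guez-Viorato \cite{ARR} proved that there are at most six twice-punctured tori of integral slope, provided that they are nested.
Eudave-Mu\~noz and Teragaito \cite{ET} constructed surgeries containing five tori.

These bounds concern one or two punctures, whereas the number of punctures needed can be arbitrarily large \cite{Te2}.
The number of JSJ pieces is also bounded in terms of the Heegaard genus \cite{SS}, and so in terms of the tunnel number of $K$.
We show that the number of tori is controlled by a single cross-section of the knot, however complicated the knot is elsewhere.
The \textit{trunk\/} of a link is the minimum, over its Morse positions, of the largest number of points in which it meets a level sphere \cite{O}.

\begin{theorem}\label{main1}
Let $K$ be a hyperbolic knot in $S^3$, and let $r$ be an integer such that $K(r)$ is irreducible.
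Let $q$ be either the trunk of $K$, or the number of boundary components of an essential meridional planar surface in $M$.
Then any family of mutually disjoint, non-parallel incompressible tori in $K(r)$ has fewer than $60q$ members.
\end{theorem}

Montesinos knots already show that $q$ can stay bounded while the tunnel number grows.

\begin{corollary}
If a hyperbolic knot has an essential $m$-string tangle decomposition, then each of its irreducible integral surgeries has at most $120m$ JSJ pieces.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main1} to the decomposing sphere, for which $q=2m$.
The number of pieces exceeds the number of tori by at most one.
\end{proof}

Our second theorem treats the problem of \cite{Ts,V,ARR} for every number of punctures.
The tori need not be nested, the slope need not be integral, and nothing is assumed about $K(r)$.
In particular, the tori may compress or become parallel after surgery.

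\begin{theorem}\label{main2}
Let $K$ be a hyperbolic knot in $S^3$ and let $s\ge 1$.
Any family of mutually disjoint, non-parallel essential punctured tori in $M$, each with non-meridional boundary slope and at most $s$ boundary components, has at most $(23s)^{6s+2}$ members.
\end{theorem}

The constant is surely far from optimal.
But no bound of this kind holds for surfaces of genus two \cite[Theorem 5.5]{Ts}, or for satellite knots \cite{N}.
The two theorems fall short of a universal bound, and Motegi's question remains open.

As in \cite{V}, we use Gabai's level sphere to find long families of parallel arcs.
The new step is to cut the tori along these families.
If only disks and annuli remain, then an associated Seifert fibration bounds the number of tori.
Otherwise we find a curve that bounds a disk in $K(r)$, and theorems of Gordon--Luecke and of Scharlemann restrict its position in $S^3$.

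Section \ref{prelim} collects the results we quote, and Section \ref{ladders} describes the cutting procedure.
Section \ref{annuli} handles the case in which only disks and annuli remain.
Theorem \ref{main1} is proved in Section \ref{trunk}, and Theorem \ref{main2} in Section \ref{trivial}.
We close with some questions.

\section{Preliminaries}\label{prelim}

Fix $K$ and $r$.
We regard the surgery as performed in a tube much thinner than $N(K)$, so that the curves in $S^3-K$ which we consider also lie in $K(r)$.

A \textit{system\/} is a union $S=S_1\cup\dots\cup S_n$ of disjoint, non-parallel, incompressible punctured tori in $M$ with boundary slope $r$.
It is also boundary-incompressible.
Let $\widehat S=\bigcup\widehat S_i$ be the union of the capped-off tori in $K(r)$.
The components of $M$ cut along $S$ are the \textit{regions}.
A region is \textit{fibered\/} if it is an $I$-bundle whose horizontal boundary is its part on $S$.

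\begin{lemma}\label{regions}
There are at least $n$ regions. If $n\ge2$, then at most one is fibered.
\end{lemma}

\begin{proof}
The dual graph has $n$ edges, and its first Betti number is at most one because $H_1(M)=\mathbf Z$.
Hence it has at least $n$ vertices.

If $n\ge 2$, a product region would make two members parallel.
A twisted $I$-bundle region contains a non-orientable surface with boundary slope $r$.
If there were two such surfaces, then one of them, or their union, would have an even number of boundary circles.
Joining these in adjacent pairs by annuli in $\partial M$ would give a closed non-orientable surface in $S^3$.
\end{proof}

A face of a graph on a surface is a \textit{monogon\/} or a \textit{bigon\/} if it is a disk with one or two corners, respectively.

\begin{lemma}\label{euler}
Let $G$ be a graph on the sphere with $v$ vertices, none isolated.
Suppose that $k$ faces are marked, and that no unmarked face is a monogon.
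Then at most $6v+4k-12$ corners do not belong to unmarked bigons.
\end{lemma}

\begin{proof}
If the face $f$ has $c_f$ corners, then $\sum_f(c_f/2-\chi(f))=v-2$.
An unmarked bigon contributes $0$.
Any other unmarked face contributes at least $c_f/6$, and a marked face contributes at least $c_f/6-2/3$.
\end{proof}

The next lemma is Gabai's \cite[Lemma 4.4]{Ga}.
For links there is an exceptional case, so we go through the argument.

\begin{lemma}\label{gabai}
Let $L$ be a link in $S^3$.
Let $F$ be a two-sided surface properly embedded in its exterior, meeting every boundary torus in a non-empty set of non-meridional curves.
Then there is a sphere $Q$ which meets $N(L)$ in $v$ meridian disks, where $2\le v\le\mathrm{trunk}(L)$, meets $F$ transversely and $\partial F$ minimally, and satisfies one of the following.
\begin{itemize}
\item[(1)] No arc of $Q\cap F$ is boundary-parallel in $F$.
\item[(2)] An unknotted component $\lambda$ of $L$ meets $Q$ in exactly two points, and every arc of $Q\cap F$ that is boundary-parallel in $F$ has its ends on $\partial N(\lambda)$.
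If $v=2$, then $\lambda$ bounds a disk disjoint from $L-\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For a Morse position of $L$, list the numbers of points of $L$ on the level spheres, one for each interval of regular values, in non-increasing order.
Choose a position for which the list is lexicographically least.
Its first term is the trunk.
Consider an interval with a minimum of $L$ at the bottom and a maximum at the top.
Isotope $F$ into Morse position, with a sheet hanging down from this maximum and a sheet rising from this minimum.

At a regular level, an outermost boundary-parallel arc cuts off a disk from $F$, which runs along an arc of $L$.
The disk is \textit{high\/} or \textit{low\/} according as that arc lies above or below the level.
There is a low disk near the bottom of the interval and a high disk near the top.
If some level has neither, then (1) holds.

Otherwise, consider the first regular levels having a high disk.
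If they also have a low disk, let $Q$ be one of them.
If not, let $Q$ lie just below the preceding critical point of $F$.
In either case each outermost disk at $Q$ can be paired with a disk of the opposite kind, at the same level or across one critical point.

As in \cite{Ga}, such a pair allows us to push the two arcs of $L$ past each other, or to cancel them.
This lowers the number of points on our interval and raises it nowhere, contrary to minimality.
The only exception occurs when the two arcs make up a component $\lambda$, and then the disks isotope $\lambda$ into a level sphere.
Thus all outermost disks at $Q$ run along a single such $\lambda$.
Every boundary-parallel arc cuts off a disk containing an outermost one, so (2) holds.
\end{proof}

We quote two further theorems.

\begin{theorem}[Gordon--Luecke, Parry]\label{GL}
Let $r$ be an integer.
Let $Q\subset S^3$ and $P\subset K(r)$ be separating spheres, each meeting the attached solid torus in a non-empty set of meridian disks.
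Suppose that the planar surfaces $Q\cap M$ and $P\cap M$ meet transversely, that their boundaries meet minimally, and that their intersection consists of arcs which are boundary-parallel in neither surface.
Then $K(r)$ has a lens space as a connected summand.
\end{theorem}

Indeed, by \cite[Proposition 2.0.1]{GL}, either the graph on $Q$ has a Scharlemann cycle or the graph on $P$ represents all types.
The former gives a punctured lens space in $K(r)$.
The latter would give torsion in the first homology of a submanifold of $S^3$ \cite[Section 3]{GL}, \cite{P}.

\begin{theorem}[Scharlemann {\cite[Theorem 6.1]{Sc}}]\label{Sch}
Let $Z$ be a compact orientable $3$-manifold with compressible boundary, and let $k$ be a knot in $Z$ whose exterior is irreducible and boundary-irreducible.
If a non-trivial surgery on $k$ is reducible, then $k$ is cabled.
That is, $k$ lies on the boundary of a solid torus in $Z$ and runs at least twice along it.
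\end{theorem}

\begin{lemma}\label{control}
Let $J$ be a non-contractible knot in $S^3-K$ which bounds a disk $D$ in $K(r)$.
\begin{itemize}
\item[(1)] $J$ is knotted in $S^3$.
\item[(2)] If a knot $\beta$ in $S^3-K$ is disjoint from $D$ and bounds a disk in $S^3-J$, then $\beta$ is contractible in $S^3-K$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (1) or (2) fails, and let $Z$ be the exterior in $S^3$ of $J$ or of $J\cup\beta$, respectively.
Then $\partial Z$ is compressible.
A ball in $S^3-K$ cannot contain a non-contractible knot, so the exterior of $K$ in $Z$ is irreducible.
Since its boundary consists of at least two tori, it is also boundary-irreducible.

After $r$-surgery on $K$ in $Z$, the sphere $\partial N(D)$ is essential.
In case (2) it separates $J$ from $\beta$, and in case (1) we use $K(r)\ne S^3$ \cite{GL}.
By Theorem \ref{Sch}, $K$ is cabled in $Z$.
Then $K$ is a trivial knot, a torus knot or a cable knot in $S^3$, a contradiction.
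\end{proof}

\section{Ladders}\label{ladders}

Let $S$ be a system.
A \textit{ladder\/} is an embedded square $\rho=I\times I$ in $M$, transverse to $S$, with the following properties.
\begin{itemize}
\item[(i)] $\rho\cap\partial M=\partial I\times I$, and these two \textit{sides\/} cross the parallel curves $\partial S$ monotonically.
\item[(ii)] $\rho\cap S=I\times A$ for a non-empty finite set $A\subset\mathrm{Int}\,I$, and these arcs, the \textit{rungs}, are essential in $S$.
\end{itemize}

Let $\rho_1,\dots,\rho_t$ be disjoint ladders, where $t\ge0$.
Thicken each $\rho_k$ to $\rho_k\times[-1,1]$, so that it meets $S$ in bands along the rungs.
The bands divide it into two \textit{caps\/} at its ends and some \textit{blocks\/} between them.
Let $H$ be the union of $N(K)$ and the thickened ladders, let $E$ be the closure of $S^3-H$, and put $C=S\cap E$.

The rungs are the edges of a graph on $\widehat S$ whose fat vertices are the capping disks.
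The components of $C$ are the \textit{faces\/} of this graph.
Let $F$ be the union of the faces that are not disks.

Cut $\partial H$ along $\partial C$.
Each cap meets $\partial H$ in a disk, and we call the components containing these disks \textit{special}.
If $t=0$, we choose one component to be special.
The other components are \textit{plain}.
A plain component is an annulus.
It lies in $\partial M$, or is made of rectangles lying alternately in $\partial M$ and on the sides of blocks, each running from $\partial C$ to $\partial C$.

A \textit{stack\/} is a component of the union of $\partial C$ and the plain annuli.
We thicken it slightly in $\partial H$, so that it is an annulus containing a family of parallel curves of $\partial C$.

\begin{lemma}\label{stacks}
\begin{itemize}
\item[(1)] If $t\ge1$, there are at most $2t$ special components and at most $3t$ stacks. If $t=0$, there is one stack.
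\item[(2)] Each stack is crossed from end to end by a strip lying in $\partial M$.
\item[(3)] The curves of a stack either all bound disk faces, or all lie in $\partial F$ and are non-contractible in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) There are $2t$ caps.
If there are $\ell$ stacks, then the special components have $2\ell$ boundary circles, and their Euler characteristics sum to $\chi(\partial H)=-2t$.
Hence $-2t\le 4t-2\ell$.

(2) Every curve of $\partial C$ contains an arc of $\partial S$.
A plain annulus adjacent to this arc meets it along a rectangle in $\partial M$, whose opposite side is again an arc of $\partial S$.
Continue in both directions.

(3) The curves of a stack are freely homotopic.
A contractible one bounds a disk in $S$.
This disk contains no band, since every band is attached to $\partial S$, and so it is a face.
\end{proof}

A stack of the second kind in (3) is \textit{essential}.
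The components of $E$ cut along $C$ are called \textit{pieces}.

\begin{lemma}\label{pieces}
Let $X$ be a piece.
\begin{itemize}
\item[(1)] $X$ is irreducible and $\pi_1$-injective in $M$.
\item[(2)] A simple closed curve in $\partial X$ which consists of an arc in $C$ and a spanning arc of a plain annulus is non-contractible in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Regions are irreducible and $\pi_1$-injective.
A piece arises from a region by removing caps and blocks.
Removing a cap does not change the region up to isotopy, and removing a block cuts it along a properly embedded disk.

(2) Otherwise the curve bounds a disk in $X$, by (1) and Dehn's lemma.
Slide the spanning arc into $\partial M$, using Lemma \ref{stacks}(2).
As $S$ is two-sided, the arc now joins distinct components of $\partial S$.
Thus the disk is a boundary-compressing disk for $S$, a contradiction.
\end{proof}

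A curve of $\partial F$ is \textit{trivial\/} if it bounds a disk in $\widehat S$.
If $t=0$, then all curves of $\partial F=\partial S$ are trivial.

\begin{lemma}\label{innermost}
If some curve of $\partial F$ is trivial, then some curve of $\partial F$ bounds a disk $D_0\subset\widehat S$ whose interior is disjoint from $F$.
This disk contains a vertex.
\end{lemma}

\begin{proof}
Take an innermost trivial curve.
The disk it bounds is not a component of $F$, so it is a union of vertices, bands and disk faces.
\end{proof}

\section{The case that no curve is trivial}\label{annuli}

\begin{proposition}\label{seifert}
If no curve of $\partial F$ is trivial, then $n\le 20t+1$.
\end{proposition}

\begin{proof}
We have $t\ge1$, and we may assume $n\ge2$.
Every component of $F$ is a subsurface of a torus bounded by essential curves, and hence is an annulus.

Let $N$ be a thin regular neighborhood of the union of $F$ and the essential stacks.
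It is a circle bundle over a thickened graph $\Gamma$, whose vertices are the essential stacks and whose edges are the components of $F$.
The fibers are non-contractible in $S^3-K$.
A corner of $\Gamma$ is either a plain annulus or the \textit{back\/} of a stack, which faces the interior of $H$.

Let $N_0$ be a component of $N$, lying over $\Gamma_0\subset\Gamma$.
Each complementary component of $N_0$ in $S^3$ is bounded by one torus.
Since $H-N_0$ is connected, one of these components contains it.
Call its boundary $T_0$.
All the backs in $N_0$ lie on $T_0$.
Every face outside $N_0$ touches $H-N_0$, so each of the other complementary components is a piece $X$, up to a collar.

The torus $\partial X$, pushed into $X$, is disjoint from $S$.
It is therefore not boundary-parallel in $M$, since otherwise $S$ would lie in a collar of $\partial M$.
Hence it is compressible, and $X$ is a solid torus by Lemma \ref{pieces}(1).
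The fibers are not meridians of $X$.
Thus the fibration extends to a Seifert fibration of the union $V$ of $N_0$ and these solid tori, and $\partial V=T_0$.

We claim that $V$ is a solid torus.
If not, then $T_0$ is incompressible in $V$.
It is not boundary-parallel in the exterior of $K$, because $M$ is not Seifert fibered.
Hence it compresses in $S^3-K$ outside $V$.
But then $V$ lies in a ball in $S^3-K$, which is impossible since its fibers are non-contractible.

The base orbifold of $V$ is therefore a disk with at most one cone point.
So $\Gamma_0$ is a graph on the sphere, with one face for $T_0$ and one for each $X$.
Mark the face for $T_0$ and the face containing the cone point, if any.
The piece corresponding to an unmarked face is the product of that face with a circle.
By Lemma \ref{pieces}(2), no unmarked face is a monogon.
An unmarked bigon corresponds to a piece $(\text{annulus})\times I$ whose vertical boundary consists of two plain annuli.

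Call a plain annulus \textit{good\/} if it is part of the vertical boundary of a piece of this form, or of a piece $(\text{disk})\times I$ lying between two disk faces.
By Lemma \ref{euler}, if $\Gamma_0$ has $v$ vertices, then its stacks contain at most $6v-4$ plain annuli that are not good.
Every plain annulus in an inessential stack is good, since pieces are irreducible.
By Lemma \ref{stacks}(1), at most $18t$ plain annuli fail to be good.

Consequently, all but at most $20t$ regions contain no special component and only good plain annuli.
Such a region is a union of blocks and product pieces, glued along their vertical boundaries, and so it is fibered.
Lemma \ref{regions} now gives $n\le 20t+1$.
\end{proof}

\section{The bound in terms of a cross-section}\label{trunk}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $K(r)$ contains $n\ge1$ disjoint, non-parallel incompressible tori.
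Isotope their union to meet the attached solid torus in as few meridian disks as possible.
Each torus meets it, because $K$ is hyperbolic.
By minimality and the irreducibility of $K(r)$, the part $S$ lying in $M$ is incompressible.
Thus $S$ is a system.

There is a sphere $Q$ meeting $K$ in $v$ points, $2\le v\le q$, such that every arc of $Q\cap S$ is essential in $S$.
If $q$ is the trunk, this follows from Lemma \ref{gabai}, since $K$ is knotted.
Otherwise, we put the given essential planar surface in minimal position with $S$ and cap it off.

If a circle of $Q\cap S$ bounds a disk in $S$, surger $Q$ along an innermost such disk and keep a resulting sphere that meets $K$.
Hence we may assume that all circles of $Q\cap S$ are essential in $S$.
Then none of them bounds a disk in $Q\cap M$.
Since $S$ is boundary-incompressible, no arc of $Q\cap S$ is boundary-parallel in $Q\cap M$.

The arcs form a graph on $Q$ with $v$ vertices and no monogon.
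If all its faces are bigons, then $v=2$, and deleting part of one bigon gives a ladder containing all the arcs.
Otherwise, each maximal family of parallel edges lies in a ladder contained in $Q$.
The number of families is half the number of corners not in bigons, which is at most $6v-12$ by Lemma \ref{euler}.
In either case we obtain $t\le 3q-5$ disjoint ladders whose rungs are exactly the arcs of $Q\cap S$.

Suppose that some curve of $\partial F$ is trivial.
Enlarge the disk $D_0$ of Lemma \ref{innermost} by a thin collar in $F$, to obtain a disk $D$.
The circles of $Q\cap S$ lie in $\mathrm{Int}\,F$, so $D\cap Q\cap M$ consists of rungs, and $\partial D$ misses $Q$.
Let $P=\partial N(D)$ in $K(r)$.
Then $P\cap Q\cap M$ consists of two copies of each of these rungs.
None of them is boundary-parallel in $Q\cap M$.
Nor is any of them boundary-parallel in $P\cap M$, because rungs are essential in $S$ and both copies of $D$ are punctured.

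By Theorem \ref{GL}, $K(r)$ has a lens space summand.
This is impossible, since $K(r)$ is irreducible and toroidal.
Hence no curve of $\partial F$ is trivial, and Proposition \ref{seifert} gives $n\le 20(3q-5)+1<60q$.
\end{proof}

\section{The case that some curve is trivial}\label{trivial}

We return to an arbitrary system of non-meridional slope $r$, with disjoint ladders $\rho_1,\dots,\rho_t$.
We now apply thin position to the link formed by the essential stacks.

\begin{proposition}\label{newladder}
Suppose that some curve of $\partial F$ is trivial.
Then there are an essential stack, containing $m$ curves say, and a ladder $\rho$ in $E$ whose rungs end on at least $m/14$ of these curves.
No rung of $\rho$ is parallel in $S$ to a rung of $\rho_1,\dots,\rho_t$.
\end{proposition}

\begin{proof}
Thicken each essential stack $A$ into $H$, to a solid torus $A\times[0,\varepsilon]$.
Let $L$ be the link formed by the cores of these solid tori.
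Then $F$ is properly embedded in the exterior $E(L)$, and its boundary curves are longitudes.

Shrink the disk $D_0$ of Lemma \ref{innermost} slightly, to a disk $D$ whose boundary $J$ is the core of a component of $N(L)$.
The curve $J$ is non-contractible in $S^3-K$.
The disk $D$ misses $F$ and the plain annuli of essential stacks.
Lemma \ref{control}(2) therefore gives the following.

\medskip
$(*)$ \textit{A simple closed curve in the union of $F$ and the plain annuli of essential stacks is contractible in $M$ if it bounds a disk in $S^3-J$.}
\medskip

Apply Lemma \ref{gabai} to $L$ and $F$, to obtain a sphere $Q$ meeting $L$ in $v$ points.
Case (2) cannot occur with $v=2$.
Indeed, $\lambda=J$ would contradict Lemma \ref{control}(1).
If $\lambda\ne J$, then a curve of $\partial F$ on $\partial N(\lambda)$ would bound a disk in $S^3-J$, contradicting $(*)$ and Lemma \ref{stacks}(3).
Since $v$ is even, $v\ge4$ in case (2).

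Let $G$ be the graph on $Q$ formed by the arcs of $Q\cap F$; we ignore the circles.
At each vertex, one corner passes around the back of the stack, and all the other corners are spanning arcs of plain annuli.
Mark the faces containing back corners.
There are at most $v$ of them.

The boundary of an unmarked monogon or bigon is a simple closed curve on the boundary of a piece.
It is contractible in $M$ by $(*)$.
Hence there is no unmarked monogon, by Lemma \ref{pieces}(2).
By Lemma \ref{euler}, at most $10v-12$ corners are not in unmarked bigons.
For $v\ge4$ we have $10v-12\le14(v-2)$.
In both cases of Lemma \ref{gabai}, then, some vertex $x$ has at most $14$ such corners, and all its edges are essential in $F$.

Let $m$ be the number of curves in the stack corresponding to $x$, which is the degree of $x$.
Some $m/14$ or more consecutive edge endpoints at $x$ belong to one family of edges joined by unmarked bigons.
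Since $x$ has a back corner, the family does not close up, and it forms a rectangle in $Q$.

This rectangle may meet $K$, so we replace its bigons.
By Lemma \ref{pieces}(1) and Dehn's lemma, the boundary of each bigon bounds a disk in its piece.
These boundaries are disjoint on the boundaries of the pieces, so the disks can be chosen disjoint.
Their union is a rectangle in $E$ which meets $C$ exactly in the edges of the family.

Its two sides cross stacks monotonically.
By Lemma \ref{stacks}(2), an isotopy of $E$ preserving $C$ moves both sides into $\partial M$.
Extend the rectangle slightly beyond its first and last edges, and call it $\rho$.
The arcs of $\rho\cap S$ are essential in $F$.
If one of them were inessential in $S$, or parallel in $S$ to an old rung, then it would cut off a disk from $C$.
Hence $\rho$ is the required ladder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
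Disjoint surfaces have the same boundary slope, so the family is a system, with $n_0$ members say.
We construct subsystems with $n_t\ge1$ members, together with $t$ disjoint ladders, such that
\begin{itemize}
\item[(a)] each ladder has a rung on each member, and
\item[(b)] rungs of different ladders are not parallel in $S$.
\end{itemize}
A torus with at most $s$ punctures contains at most $3s$ disjoint, non-parallel essential arcs.
Hence $t\le3s$, and there are at most $9s$ stacks.

Each member contains at most $2s$ curves of $\partial F$.
To see this, let $c$ be their number on $\widehat S_i$.
The complement of $F$ in $\widehat S_i$ has at most $s$ components, since each contains a vertex.
Its Euler characteristic is thus at most $2s-c$, while $\chi(F\cap S_i)\le0$.
So $c\le2s$.

Deleting some, but not all, of the members preserves (a) and (b).
Its effect on the stacks is only to delete curves from them; when $t=0$, we take the new special component to contain the old one.
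Put $\theta=n_t/(18s)$.
As long as some essential stack has fewer than $\theta$ curves, delete all members having a curve in it.
This happens at most $9s$ times, so more than $n_t/2$ members remain.
Now every essential stack has at least $\theta$ curves.

If no remaining curve of $\partial F$ is trivial, we stop.
Proposition \ref{seifert} then gives
\[
n_t<2(20t+1)\le122s.
\]
Otherwise, Proposition \ref{newladder} gives a new ladder whose rungs end on at least $\theta/14$ curves of $\partial F$.
Keep only the members that it meets.
Then (a) and (b) hold for $t+1$ ladders, and
\[
n_{t+1}\ge\frac{\theta}{28s}=\frac{n_t}{504s^2}.
\]
The process stops with $t\le3s$.
Therefore $n_0\le122s\,(504s^2)^{3s}\le(23s)^{6s+2}$.
\end{proof}

\section{Questions}

By Theorem \ref{main1}, a sequence of knots whose irreducible integral surgeries contain more and more tori must have trunks tending to infinity.
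Our arguments do not exclude such a sequence.
\begin{itemize}
\item[(1)] Is there a constant $t_0$ such that every system arising from a toroidal surgery admits at most $t_0$ disjoint ladders for which no curve of $\partial F$ is trivial?
By Proposition \ref{seifert}, this would answer Motegi's question affirmatively.
\item[(2)] Can the linear bound in Theorem \ref{main1} be replaced by a logarithmic one?
\end{itemize}

\end{document}
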